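% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep 1
\NoRunningHeads
\NoBlackBoxes
\define\Sym{\operatorname{Sym}}
\define\Spec{\operatorname{Spec}}
\define\Flim{F_{\text{lim}}}
\define\Finf{F_{\text{inf}}}

\topmatter
\title
Common factors and limiting linear subspaces of hypersurfaces
\endtitle
\endtopmatter

\document

\heading 0. Introduction
\endheading

Write $F_X$ for the scheme of $r$-planes on a hypersurface $X\subset\Bbb P^n$ of degree $d$. Suppose that $X$ moves in a family
$$
X_s=KL+sD+\cdots, \tag 0.1
$$
where $K$, $L$, and $D$ are generic forms of degrees $k$, $l$, and $d=k+l$. The scheme $F_{X_0}$ is usually too large, and only a part $\Flim$ of it is reached by planes on the nearby hypersurfaces. Which part is it, and how is it shared between $K$ and $L$? When a cubic surface breaks into a quadric $K$ and a plane $L$, the answer can be read off from the six points of $K\cap L\cap D$. The $27$ lines tend to the $12$ rulings of $K$ through these points and the $15$ chords joining them [W1].

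Katz [K] settled these questions for lines on quintic threefolds. Wu did so for lines in general [W1] and then for all $r$ [W2]. Wu's theorem says that $\Flim$ depends only on the first order term of (0.1), that the limits in $K$ are described by the conditions $\Lambda\subset K$ and $\Lambda\cap L\subset D$, and that their class is given by an explicit Chern class formula. Our purpose is to give a short proof. The full statement is in Theorems 4.1 and 4.1$'$, which are numbered as in [W2].

The proof in [W2] combines dynamic intersection theory, the theorem of Fulton and Lazarsfeld on infinitesimal intersection classes [F, Theorem 11.2] [La], Katz's method of deforming ideals, and a computation on a projective bundle. Wu later found another route to the classes [W3], which also allows multiple components. It rests on a new residual intersection formula, established with blow-ups and Segre classes. It quotes [W2] for the link between intersection products and limits, and it is designed to avoid determining which planes are limits.

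The proof below rests on one observation. If a plane $\Lambda$ lies on $KL+sD$ with $s\neq0$, then $D|_\Lambda=-s^{-1}K|_\Lambda L|_\Lambda$. Hence
$$
\text{some nonzero form $b$ of degree $l$ on $\Lambda$ divides both $L|_\Lambda$ and $D|_\Lambda$.} \tag 0.2
$$
Unlike the condition that $L|_\Lambda$ divide $D|_\Lambda$, condition (0.2) is closed. It therefore passes to the limit, even at planes inside $K\cap L$, which are the source of the difficulty for $r>1$. The pairs $(\Lambda,[b])$ satisfying (0.2) with $\Lambda\subset K$ form the smooth zero scheme of a section of a vector bundle. This one scheme gives both the limits in $K$ and their class.

Theorem 4.1 then needs only Bertini's theorem, the openness of flatness, and basic properties of Chern classes. No dynamic or residual intersection theory is used, and no obstruction is computed. We also get slightly more than is proved in [W2]. The first order term determines $\Flim$ as a scheme, not just as a cycle, and no distinguished variety lies in $F_K\cap F_L$.

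Some ingredients are borrowed. The projective bundle, its two quotient bundles, and the dimension count in Section 3 come from [W2, Section 3], where they serve only to compute classes. The description of the normal cone in Section 1 is MacPherson's graph construction [F, Remark 5.1.1]. The principle that a generic first order term determines the limit cycle goes back to Severi and to Lazarsfeld [La]. We prove the version we need by the standard argument that extends a rational map to a Hilbert scheme in codimension one.

In Section 1 we show that $\Flim$ is the inverse image of a normal cone under $D$. Section 2 applies the common factor condition to this cone, and Section 3 computes the classes. The theorem is assembled in Section 4. Section 5 contains the resulting Chern class identity and two examples.

\heading 1. Normal cones and limiting linear subspaces
\endheading

We begin by fixing notation and removing the higher order terms of (0.1) from the problem. We work over $\Bbb C$, with $1\le r<n$ and $k,l\ge1$. Let $G=G(r+1,n+1)$, with universal subbundle $U$, and put
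$$
E_a=\Sym^aU^*,\qquad r_a=\operatorname{rank}E_a,\qquad
V_a=H^0(\Cal O_{\Bbb P^n}(a)),\qquad m=\dim G-r_d.
$$
The fiber of $E_a$ at $\Lambda$ is the space of forms of degree $a$ on $\Lambda$, so $V_a$ generates $E_a$. A form, its hypersurface, and the section it induces share one symbol. Thus $F_X$ is the zero scheme of $X$, and $F_{X_0}=F_K\cup F_L$ as sets. The word {\it generic\/} means that $(K,L,D)$ lies in a suitable dense Zariski open subset of
$$
V=V_k\oplus V_l\oplus V_d.
$$
A scheme said to have a given pure dimension or codimension is allowed to be empty.

We use Bertini's theorem in the following form.

\proclaim{Fact 1.1}
Let $N$ be a vector bundle of rank $\nu$ on a smooth variety $Y$, generated by a finite dimensional space $W$ of sections. The zero scheme of a generic member of $W$ is smooth of pure codimension $\nu$, and its class is $c_{top}(N)$.
\endproclaim

Indeed, the universal zero scheme in $Y\times W$ is a vector bundle over $Y$, and generic smoothness applies to its projection to $W$. For the class, see [F, Proposition 14.1].

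Write (0.1) as $X_s=KL+sD_s$, where $D_s\in V_d[[s]]$ and $D_0=D$, and let $\Delta=\Spec\Bbb C[[s]]$. (A family over a curve or a disc is replaced by its completion at $s=0$.) The scheme $\Flim$ is the flat limit of $F_{X_s}$. That is, we take the scheme-theoretic closure in $G\times\Delta$ of the family over $s\neq0$, and then its fiber at $s=0$.

Let $C\subset E_d$ be the normal cone to $F_{X_0}$ in $G$, embedded by means of the section $KL$. As in [W2], the scheme of {\it infinitesimal\/} limiting planes is the inverse image of $C$ under the section $D\colon G\to E_d$:
$$
\Finf=D^{-1}(C).
$$

The cone is itself a flat limit. Let $M\subset E_d\times\Bbb A^1$ be the closure of the graph
$$
\{(\Lambda,e,s)\ |\ s\neq0,\ (KL)|_\Lambda+se=0\}. \tag 1.2
$$
On an affine open set $\Spec A\subset G$ trivializing $E_d$, the components of $KL$ generate the ideal $I$ of $F_{X_0}$, and the coordinate ring of $M$ is $A[s,I/s]\subset A[s,s^{-1}]$. Its quotient by $s$ is $\bigoplus_{j\ge0}I^j/I^{j+1}$. Hence $C$ is the fiber of $M$ at $s=0$. In particular, $C$ has pure dimension $\dim G$.

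\proclaim{Proposition 1.3}
For generic $(K,L,D)$ and arbitrary higher order terms, $\Flim=\Finf$ as subschemes of $G$.
\endproclaim

\demo{Proof of Proposition 1.3}
We compute one fiber of a flat family in two ways. Let $B=V\times\Bbb A^1$, with variable point $(K',L',D',s)$. For a noetherian $B$-scheme $S$, let $\Cal F(S)\subset G\times S$ be the scheme-theoretic closure of
$$
\{s\neq0,\ (K'L'+sD')|_\Lambda=0\}.
$$
It is the only closed subscheme which has this restriction to $s\ne0$ and on which $s$ is not a zero divisor.

The local ring of $B$ at the generic point of $V\times0$ is a discrete valuation ring with uniformizer $s$, so $\Cal F(B)$ is flat over it. The locus in $\Cal F(B)$ where flatness over $B$ fails is closed [EGA, 11.1.1], and its image in $B$ is closed because $G$ is proper. Thus $\Cal F(B)$ is flat over an open set $B^\circ$ meeting $V\times0$. Suppose that $S$ maps to $B^\circ$ and that $s$ is not a zero divisor on $S$. By flatness, $s$ is not a zero divisor on $\Cal F(B)\times_BS$ either, so
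$$
\Cal F(S)=\Cal F(B)\times_BS. \tag 1.4
$$

Now let $\beta=(K,L,D,0)\in B^\circ$. First take $S=\Delta$, mapped to $B^\circ$ by $(K,L,D_s,s)$. Then (1.4) says that the fiber of $\Cal F(B)$ at $\beta$ is $\Flim$.

Next take $S=B^\circ\cap(\{(K,L)\}\times V_d\times\Bbb A^1)$. The map
$$
G\times S\to E_d\times\Bbb A^1,\qquad(\Lambda,D',s)\mapsto(\Lambda,D'|_\Lambda,s),
$$
is flat, since $G\times V_d\to E_d$ is a surjection of vector bundles. So $s$ is not a zero divisor on the inverse image of $M$, and by (1.2) this inverse image is $\Cal F(S)$. Its fiber at $\beta$ is $D^{-1}(C)$. Hence (1.4) says that the fiber of $\Cal F(B)$ at $\beta$ is $\Finf$.
\qed
\enddemo

\heading 2. Common factors and infinitesimal limiting linear subspaces
\endheading

This section describes $C$ exactly outside $F_L$ and bounds it everywhere. By Fact 1.1, we may assume that $F_K$, $F_L$, and $F_K\cap F_L$ are smooth of pure codimensions $r_k$, $r_l$, and $r_k+r_l$.

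Let $\pi_l\colon\Bbb P(E_l)\to G$ be the bundle of pairs $(\Lambda,[b])$, where $b$ is a nonzero form of degree $l$ on $\Lambda$, and let $T_l\subset\pi_l^*E_l$ be the tautological line bundle. Multiplication by a nonzero form is injective, so $\pi_l^*E_k\otimes T_l$ is a subbundle of $\pi_l^*E_d$. Put
$$
Q_l=\pi_l^*E_l/T_l,\qquad Q_d=\pi_l^*E_d/(\pi_l^*E_k\otimes T_l).
$$
A form of degree $l$ or $d$ on $\Lambda$ has zero image in the fiber of $Q_l$ or $Q_d$ at $(\Lambda,[b])$ exactly when $b$ divides it.

\proclaim{Proposition 2.1}

(1) Over $G-F_L$, the cone $C$ is the subbundle $L\cdot E_k$ of $E_d$, restricted to $F_K-F_L$.

(2) For every point $(\Lambda,e)$ of $C$, some nonzero form $b$ of degree $l$ on $\Lambda$ divides both $L|_\Lambda$ and $e$.
\endproclaim

\demo{Proof of Proposition 2.1}
Over $G-F_L$, multiplication by $L$ embeds $E_k$ as a subbundle of $E_d$ and carries the section $K$ to $KL$. So there $F_{X_0}=F_K$ as schemes, and $C$ is the image of the normal cone to $F_K$. That cone is all of $E_k|_{F_K}$, because $F_K$ is smooth of codimension $r_k$. This proves (1).

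Let $\Pi\subset E_d$ be the set of all $(\Lambda,e)$ for which a form $b$ as in (2) exists. It is the image, under the proper map $\Bbb P(E_l)\times_GE_d\to E_d$, of the closed set on which $L$ vanishes in $Q_l$ and $e$ vanishes in $Q_d$. Hence $\Pi$ is closed. The graph (1.2) lies in $\Pi\times\Bbb A^1$: if $L|_\Lambda\neq0$ we take $b=L|_\Lambda$, and if $L|_\Lambda=0$ then $e=0$ and any $b$ will do. Therefore $M\subset\Pi\times\Bbb A^1$, and $C\subset\Pi$ as sets.
\qed
\enddemo

We now pull both statements back by $D$. Let $\sigma_K^\circ$ be the zero scheme on $G-F_L$ of the section $(K,D)$ of $E_k\oplus(E_d/L\cdot E_k)$. Let $Z\subset\Bbb P(E_l)$ be the zero scheme of the section $(K,L,D)$ of
$$
N=\pi_l^*E_k\oplus Q_l\oplus Q_d.
$$
The points of $Z$ are the pairs $(\Lambda,[b])$ satisfying (0.2) with $\Lambda\subset K$. Proposition 2.1 gives
$$
\Finf-F_L=\sigma_K^\circ\ \ \text{as schemes},\qquad
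\Finf\cap F_K\subset\pi_l(Z)\ \ \text{as sets}. \tag 2.2
$$

\heading 3. The classes of $\sigma_K$ and $\sigma_L$
\endheading

It remains to compare $\sigma_K^\circ$ with $\pi_l(Z)$, and the same step will give the class. Define reduced subschemes of $G$ by
$$
\aligned
\sigma_K&=\overline{\{\Lambda\ |\ \Lambda\subset K,\ \Lambda\cap L\subset D\}},\\
\sigma_L&=\overline{\{\Lambda\ |\ \Lambda\subset L,\ \Lambda\cap K\subset D\}}.
\endaligned \tag 3.1
$$
The inclusions are inclusions of schemes, so $\Lambda\cap L\subset D$ means that $D|_\Lambda$ is a multiple of $L|_\Lambda$. The closures are not written in the definition in [W2], but Example 1 below shows that they are needed.

\proclaim{Proposition 3.2}
For generic $(K,L,D)$, the scheme $\sigma_K^\circ$ is smooth of pure dimension $m$, and $\overline{\sigma_K^\circ}=\sigma_K=\pi_l(Z)$. Moreover, in $A_m(G)$,
$$
[\sigma_K]=c_{top}(E_k)\,\pi_{l*}\bigl(c_{top}(Q_d)\,c_{top}(Q_l)\bigr).
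$$
\endproclaim

\demo{Proof of Proposition 3.2}
The bundle $N$ is generated by $V$ and has rank $r_d+r_l-1$, while $\Bbb P(E_l)$ has dimension $\dim G+r_l-1$. By Fact 1.1, $Z$ is smooth of pure dimension $m$ and has class $c_{top}(N)$. The subscheme $Z'=Z\cap\pi_l^{-1}(F_L)$ is the zero scheme of $(K,L,D)$ in $\pi_l^*E_k\oplus\pi_l^*E_l\oplus Q_d$. This bundle is also generated by $V$, and its rank is larger by one. So $Z'$ has pure dimension $m-1$, and $Z-Z'$ is dense in $Z$.

Over $G-F_L$, the zero scheme of $L$ in $Q_l$ is the section $\Lambda\mapsto(\Lambda,[L|_\Lambda])$ of $\pi_l$, and along this section $Q_d$ is $E_d/L\cdot E_k$. Thus $\pi_l$ maps $Z-Z'$ isomorphically onto $\sigma_K^\circ$. Since $\pi_l$ is proper, it follows that
$$
\pi_l(Z)=\overline{\sigma_K^\circ},\qquad
[\,\overline{\sigma_K^\circ}\,]=\pi_{l*}[Z]=\pi_{l*}c_{top}(N).
$$
The set whose closure defines $\sigma_K$ contains $\sigma_K^\circ$. It lies in $\pi_l(Z)$, since we may take $b=L|_\Lambda$ if this is nonzero, and any $b$ if $L|_\Lambda=D|_\Lambda=0$. Hence $\sigma_K=\overline{\sigma_K^\circ}$. The Whitney and projection formulas now give the stated class.
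\qed
\enddemo

\heading 4. Summary and proof of the main theorem
\endheading

Sections 2 and 3 apply equally with $K$ and $L$ exchanged, using $\pi_k\colon\Bbb P(E_k)\to G$ and its tautological line bundle $T_k$. Putting the two halves together gives Wu's theorem.

\proclaim{Theorem 4.1}
Let $X_s=KL+sD+\cdots$, with $(K,L,D)$ generic and the higher order terms arbitrary.

(1) $\Flim=\Finf$ as schemes. Thus every infinitesimal limiting plane is a limit, and $\Flim$ is independent of the higher order terms.

(2) The limiting planes in $K$ form the set $\sigma_K$, and those in $L$ form the set $\sigma_L$. Both have pure dimension $m$, and
$$
\Flim=\sigma_K\cup\sigma_L\ \ \text{as sets},\qquad
[\Flim]=[\sigma_K]+[\sigma_L]\ \ \text{as cycles}.
$$

(3) With $E_a=\Sym^aU^*$, the classes of $\sigma_K$ and $\sigma_L$ in $A_m(G)$ are
$$
\aligned
[\sigma_K]&=c_{top}(E_k)\,\pi_{l*}\bigl(c_{top}(\pi_l^*E_d/(\pi_l^*E_k\otimes T_l))\,c_{top}(\pi_l^*E_l/T_l)\bigr),\\
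{}[\sigma_L]&=c_{top}(E_l)\,\pi_{k*}\bigl(c_{top}(\pi_k^*E_d/(\pi_k^*E_l\otimes T_k))\,c_{top}(\pi_k^*E_k/T_k)\bigr).
\endaligned \tag 4.2
$$
\endproclaim

\demo{Proof of Theorem 4.1}
Parts (1) and (3) are Propositions 1.3 and 3.2. By (2.2) and Proposition 3.2, the closed set $\Flim\cap F_K$ contains $\sigma_K^\circ$ and lies in $\pi_l(Z)=\overline{\sigma_K^\circ}=\sigma_K$. So it equals $\sigma_K$, and likewise $\Flim\cap F_L=\sigma_L$. As $\Flim$ is supported in $F_K\cup F_L$, its support is $\sigma_K\cup\sigma_L$. By (2.2) again, the disjoint smooth schemes $\sigma_K^\circ$ and $\sigma_L^\circ$ are open subschemes of $\Flim$, and their union is dense. Hence $\sigma_K$ and $\sigma_L$ share no component, and every component of $\Flim$ has multiplicity one.
\qed
\enddemo

\example{Remark}
The absence of higher order obstructions also holds in the most literal sense. Suppose that $\Lambda\subset K$ extends to a plane $\Lambda_s\subset X_s$ modulo $s^2$. Trivializing $U$ and writing $K|_{\Lambda_s}=sa$, we get Katz's first order condition $aL|_\Lambda+D|_\Lambda=0$. If $\Lambda\not\subset L$, then $\Lambda\in\sigma_K^\circ$, so the flat family $\Cal F(\Delta)\to\Delta$ is smooth at $\Lambda$. If $\Lambda\subset L$, then also $\Lambda\subset D$. By Fact 1.1 for $E_k\oplus E_l\oplus E_d$ and the Jacobian criterion, the family of planes in $K\cap L\cap D_s$ is then smooth over $\Delta$ at $\Lambda$. In both cases Hensel's lemma extends $\Lambda$ to a plane on $X_s$ over all of $\Delta$.
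\endexample

The theorem has a second form in [W2], phrased in the language of refined intersection products. We recall the definitions from [F, Section 6.1]. Write $[C]=\sum m_i[C_i]$ with $C_i$ irreducible. The images $W_i\subset G$ of the $C_i$ are the {\it distinguished varieties}. Intersecting $m_i[C_i]$ with the zero section of $E_d|_{W_i}$ gives a class in $A_m(W_i)$. The sum of these classes is the refined product $R_{X_0}\in A_m(F_{X_0})$, and this expression is its {\it canonical decomposition}. The sum of the terms with $W_i\subset F_K$ is the {\it equivalence\/} $R_{X_0}^{F_K}\in A_m(F_K)$.

\proclaim{Theorem 4.1$'$}
For generic $(K,L,D)$, the distinguished varieties are the irreducible components of $F_K$ and of $F_L$, and
$$
R_{X_0}^{F_K}=[\sigma_K],\qquad R_{X_0}^{F_L}=[\sigma_L],\qquad
R_{X_0}=[\sigma_K]+[\sigma_L]=[\Flim].
$$
In particular, the images of the two equivalences in $A_m(G)$ are given by (4.2).
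\endproclaim

\demo{Proof of Theorem 4.1$'$}
By Proposition 2.1(2), each fiber of $C$ consists of products of a form of degree $l$ and a form of degree $k$, so it has dimension at most $r_l+r_k-1$. Since $F_K\cap F_L$ has codimension $r_k+r_l$ and $C$ has pure dimension $\dim G$, no component of $C$ lies over $F_K\cap F_L$. By Proposition 2.1(1), therefore, $[C]=[C_K]+[C_L]$, where $C_K$ is the closure of the bundle $L\cdot E_k$ over $F_K-F_L$ and $C_L$ is defined symmetrically. As $F_K\cap F_L$ is nowhere dense in $F_K$ and in $F_L$, the first assertion follows.

All sections of a vector bundle define the same Gysin map [F, Corollary 6.5]. So we may compute $R_{X_0}^{F_K}$ by intersecting $C_K$ with the section $D$ of $E_d|_{F_K}$. The scheme $D^{-1}(C_K)$ is supported in $\Finf\cap F_K=\sigma_K$ and equals $\sigma_K^\circ$ outside $F_L$. It thus has the expected dimension $m$ and is generically reduced. All multiplicities of such an intersection are one [F, Proposition 7.1], so $R_{X_0}^{F_K}=[\sigma_K]$. The same argument applies to $L$.
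\qed
\enddemo

\heading 5. An identity in characteristic classes and two examples
\endheading

The image of $R_{X_0}$ in $A_m(G)$ is $c_{top}(E_d)$ [F, Proposition 14.1]. We therefore recover Corollary 5.1 of [W2].

\proclaim{Corollary 5.1}
The right-hand sides of the two formulas in (4.2) add up to $c_{top}(\Sym^dU^*)$.
\endproclaim

Both sides of this identity are polynomials of degree $r_d$ in the Chern classes of $U^*$, with coefficients independent of $n$. For large $n$ these classes satisfy no relation in that degree. So the identity holds with $U^*$ replaced by any bundle of rank $r+1$, as anticipated in [W2]. Identities of this kind for vector bundles are also obtained in [W3].

Our first example explains the form in which Theorem 4.1(2) is stated.

\example{Example 1} {\it Lines on a quadric surface which breaks into two planes.}
The line $\Lambda_0=K\cap L$ meets $D$ in two points. Then $\sigma_K$ consists of the two pencils of lines in $K$ through these points, and $\sigma_L$ of the two such pencils in $L$. All four pencils contain $\Lambda_0$. So $\Lambda_0$ is a limit although it does not lie in $D$, and the closures in (3.1) cannot be dropped.

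The lines on a smooth quadric form two disjoint conics in $G$, so $\chi(\Cal O_{\Flim})=2$ by flatness. A connected reduced projective curve has $\chi\le1$. Hence $\Flim$ is not reduced, and the equality of sets and of cycles in Theorem 4.1(2) is not in general an equality of schemes. The scheme structure is the one given by Theorem 4.1(1).
\endexample

The second example accounts for a vanishing that was found by computer in [W2].

\example{Example 2} {\it Three-planes on a cubic in $\Bbb P^8$ which breaks into a quadric $K$ and a hyperplane $L$.}
Here $m=0$, so $\sigma_K=\sigma_K^\circ$. For $\Lambda\in\sigma_K$, the intersection $\Lambda\cap L$ would be a $2$-plane lying on a generic quadric and a generic cubic of $L=\Bbb P^7$. By Fact 1.1 there is no such plane, because $6+10>15=\dim G(3,8)$. Thus $\sigma_K$ is empty, and all the limiting $3$-planes lie in the hyperplane.
\endexample

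\Refs
\widestnumber\key{EGA}

\ref\key EGA \by A. Grothendieck
\paper \'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie
\jour Publ. Math. IH\'ES \vol 28 \yr 1966
\endref

\ref\key F \by W. Fulton
\book Intersection Theory
\publ Springer-Verlag \yr 1984
\endref

\ref\key K \by S. Katz
\paper Degenerations of quintic threefolds and their lines
\jour Duke Math. J. \vol 50 \yr 1983 \pages 1127--1135
\endref

\ref\key La \by R. Lazarsfeld
\paper Excess intersection of divisors
\jour Compositio Math. \vol 43 \yr 1981 \pages 281--296
\endref

\ref\key W1 \by X. Wu
\paper Chern classes and degenerations of hypersurfaces and their lines
\paperinfo arXiv:alg-geom/9205003 \yr 1992
\endref

\ref\key W2 \by X. Wu
\paper Refined intersection products and limiting linear subspaces of hypersurfaces
\paperinfo arXiv:alg-geom/9304002 \yr 1993
\endref

\ref\key W3 \by X. Wu
\paper Residual intersections and some applications
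\paperinfo arXiv:alg-geom/9403001 \yr 1994
\endref

\endRefs
\enddocument
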